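\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remarks}[theorem]{\bf Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}
\title{Products of three atoms and cyclic class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an atomic monoid $H$, let $\rho_k(H)$ be the supremum of the factorization lengths of products of $k$ atoms. If $H$ is a transfer Krull monoid over a finite abelian group $G$ with $|G|\ge 3$ (such as a ring of algebraic integers with class group $G$), then $\rho_{2k+1}(H)\ge k\D(G)+1$, where $\D(G)$ is the Davenport constant. Geroldinger, Grynkiewicz, and Yuan conjectured that equality holds only for cyclic groups and for $C_2\oplus C_2$. We prove this conjecture, with no assumption on the Davenport constant. We also show that, for fixed $k$, the difference $\rho_{2k+1}(H)-k\D(G)$ is bounded as long as $G$ has a cyclic subgroup of bounded index.
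\end{abstract}

\maketitle

\medskip
\section{Introduction} \label{1}
\medskip

Let $H$ be an atomic monoid or domain, so that each non-zero non-unit $a$ has a factorization $a=u_1\cdot\ldots\cdot u_k$ into atoms. In general $k$ is not determined by $a$, and its possible values form the set of lengths $\mathsf L(a)$. For $k\in\N$, let $\mathcal U_k(H)$ be the union of those sets of lengths which contain $k$, and let $\rho_k(H)=\sup\mathcal U_k(H)$. Thus $\rho_k(H)$ tells us how many atoms may appear when a product of $k$ atoms is factored anew. The unions go back to Chapman and Smith (\cite{Ch-Sm90}). They refine the elasticity of $H$, which is the supremum of the quotients $\rho_k(H)/k$.

Suppose that $H$ is a transfer Krull monoid over a finite abelian group $G$ with $|G|\ge 3$. The classical example is the ring of integers of a number field with class group $G$. Then the unions are finite intervals, and their minima can be computed from the numbers $\rho_k(H)$. For even indices one has $\rho_{2k}(H)=k\D(G)$, where $\D(G)$ is the Davenport constant. For odd indices the general estimate is
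\begin{equation} \label{eq:bounds}
k\D(G)+1\ \le\ \rho_{2k+1}(H)\ \le\ k\D(G)+\lfloor \D(G)/2\rfloor \,.
\end{equation}
Gao and Geroldinger \cite{Ga-Ge09} proved that cyclic groups attain the lower bound. So does $C_2\oplus C_2$, for which the two bounds agree. In 2015, Geroldinger, Grynkiewicz, and Yuan conjectured that no other group does (\cite[Section 3]{Ge-Gr-Yu15}; see also the survey \cite[Section 4]{Sc16}).

In this paper we prove their conjecture. Our main result (Theorem \ref{3.5}) states that, for every $k\in\N$,
\[
\rho_{2k+1}(H)=k\D(G)+1 \quad\text{if and only if}\quad G \ \text{is cyclic or} \ G\cong C_2\oplus C_2 \,.
\]
Hence, if $\D(G)\ge 4$, the single equation $\rho_3(H)=\rho_2(H)+1$ decides whether $G$ is cyclic (Corollary \ref{3.6}).

The earlier lower bounds for $\rho_{2k+1}(H)$ come from explicit minimal zero-sum sequences (see \cite[Section 6.3]{Ge-HK06}, \cite{Ge-Gr-Yu15, Fa-Zh16}, and \cite{III} for recent work on the groups $C_2^r\oplus C_{2n}$). They are mostly expressed through the standard lower bound $\D^*(G)$ for the Davenport constant, and they are strong when $\D(G)=\D^*(G)$. For instance, under this assumption Fan and Zhong \cite{Fa-Zh16} showed that noncyclic groups attain the upper bound in \eqref{eq:bounds} for all large $k$. For a general group, however, one has to exceed $\D(G)+1$ without knowing $\D(G)$ or a single sequence that realizes it. Recent work shows that such sequences can be quite unlike the familiar ones. The equation $\D(G)=\D^*(G)$ fails even for some groups $C_n^r$ (\cite{G-G-W-Z26}), and a longest minimal zero-sum sequence need not contain an element of order $\exp(G)$ (\cite{Ge-Qu-Wa26}).

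Our approach has a point in common with the work of Geroldinger and Zhong \cite{Ge-Zh18} on sets of lengths with maximal elasticity. They show that such sets stem from relations between atoms of length $\D(G)$ and atoms of length two (\cite[Lemma 3.2]{Ge-Zh18}). They then obtain an arithmetical result for all groups by modifying $(-U)U$, where $U$ is an unspecified atom of length $\D(G)$ (\cite[Theorem 3.5]{Ge-Zh18}). We start from the same element. Where they move $U$ by automorphisms, we cut $U$ into two pieces and complete each piece to an atom by two new terms. That a suitable cut would imply the conjecture is not new (compare \cite[Proposition 3.2]{Ge-Gr-Yu15}). Our contribution is an exchange argument which shows that, with two obvious exceptions, \emph{every} minimal zero-sum sequence has such a cut (Theorem \ref{3.4}).

In Section \ref{4} we ask by how much the lower bound is exceeded. For noncyclic groups, the only improvement of the upper bound in \eqref{eq:bounds} that we are aware of is \cite[Theorem 5.1]{Ge-Gr-Yu15}, which lowers it by one for $k=1$ and most groups of rank two. Write $G=G'\oplus C_n$, where $m=\exp(G')\ge 2$ divides $n$. We prove that $\rho_{2k+1}(H)-k\D(G)$ is at most a multiple of $m$, with a factor depending only on $k$ and the rank, and that it is at least $\D(G')$ for large $n$. Moreover, for fixed $G'$, the upper bound in \eqref{eq:bounds} can be attained only if $k$ is at least proportional to $n$ (Theorem \ref{4.3}).

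\medskip
\section{Background on unions of sets of lengths} \label{2}
\medskip

We write $\N$ for the set of positive integers and put $[a,b]=\{x\in\Z\mid a\le x\le b\}$ for $a,b\in\Z$. Our terminology is that of \cite{Ge-HK06}.

Let $G$ be an additive finite abelian group, say $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, where $C_n$ is a cyclic group of order $n$. Then $r$ is the rank of $G$, $n_r=\exp(G)$ is its exponent, and $\D^*(G)=1+\sum_{i=1}^r(n_i-1)$. A \emph{sequence} over $G$ is an element $S=g_1\cdot\ldots\cdot g_\ell$ of the free abelian monoid $\mathcal F(G)$. It has length $|S|=\ell$, sum $\sigma(S)=g_1+\ldots+g_\ell$, and support $\supp(S)=\{g_1,\ldots,g_\ell\}$. We put
\[
-S=(-g_1)\cdot\ldots\cdot(-g_\ell) \quad\text{and}\quad \Sigma(S)=\Big\{\sum_{i\in I}g_i \ \Big|\ \emptyset\ne I\subset[1,\ell]\Big\} \,,
\]
and $S$ is called \emph{zero-sum free} if $0\notin\Sigma(S)$. The sequences with sum zero form a monoid $\mathcal B(G)$. Its atoms are the minimal zero-sum sequences, $\mathcal A(G)$ is the set of all of them, and the \emph{Davenport constant} $\D(G)$ is their largest length. We have $\D^*(G)\le\D(G)\le|G|$, and $\D(G)=\D^*(G)$ for $p$-groups and for groups of rank at most two (\cite[Chapter 5]{Ge-HK06}).

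Let $H$ be an atomic monoid. For $k\in\N$, the set $\mathcal U_k(H)$ consists of all $\ell\in\N$ for which some product of $k$ atoms is also a product of $\ell$ atoms, and we set
\[
\lambda_k(H)=\min\mathcal U_k(H) \quad\text{and}\quad \rho_k(H)=\sup\mathcal U_k(H)\,.
\]
We call $H$ a \emph{transfer Krull monoid over $G$} if it has a weak transfer homomorphism to $\mathcal B(G)$. This covers all commutative Krull monoids with class group $G$ and prime divisors in every class; for more examples see \cite[Section 3]{Ge-Zh18}. All we need is that $H$ and $\mathcal B(G)$ then have the same sets of lengths (\cite[Lemma 4.2]{Ge16}), so that
\begin{equation} \label{eq:transfer}
\rho_k(H)=\rho_k\big(\mathcal B(G)\big)=:\rho_k(G) \quad\text{and}\quad \lambda_k(H)=\lambda_k\big(\mathcal B(G)\big)=:\lambda_k(G)\,.
\end{equation}

The first lemma collects the known results on these invariants which will be used.

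\medskip
\begin{lemma} \label{2.1}
Let $G$ be a finite abelian group with $|G|\ge 3$, and let $k\in\N$.
\begin{enumerate}
\item $\rho_{2k}(G)=k\D(G)$ and $\rho_{2k+1}(G)\ge\rho_3(G)+(k-1)\D(G)$, and the bounds \eqref{eq:bounds} hold.

\item If $G$ is cyclic, then $\rho_{2k+1}(G)=k|G|+1$.

\item Let $j\in[1,\D(G)-1]$. Then $\lambda_{k\D(G)+j}(G)$ equals $2k+1$ if $k\D(G)+j\le\rho_{2k+1}(G)$, and it equals $2k+2$ otherwise.

\item If $G\cong C_n^s$ with $s\ge 2$ and $\D(G)=\D^*(G)$, then $\rho_{2k+1}(G)=k\D(G)+\lfloor\D(G)/2\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Lemma 3.1]{Ge-Gr-Yu15} for 1., \cite{Ga-Ge09} for 2., \cite[Corollary 3.1.4]{Ge09} for 3., and \cite[Theorem 4.1]{Ge-Gr-Yu15} for 4. All four statements are also recorded in \cite[Section 4]{Sc16}.
\end{proof}

Next come three elementary observations. The last one is the counterpart, for an odd number of atoms, of the description of maximal elasticity in \cite[Lemma 3.2.1]{Ge-Zh18}.

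\medskip
\begin{lemma} \label{2.2}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item If $S\in\mathcal F(G)$ is zero-sum free and $g=-\sigma(S)$, then $gS\in\mathcal A(G)$.

\item If $U\in\mathcal A(G)$ and $|U|=\D(G)$, then $\langle\supp(U)\rangle=G$.

\item Let $\D(G)\ge 4$, $k\in\N$, and $\ell=k\D(G)+\lfloor\D(G)/2\rfloor$. If $U_1\cdot\ldots\cdot U_{2k+1}=V_1\cdot\ldots\cdot V_\ell$ with all $U_i,V_j\in\mathcal A(G)$, then every $U_i$ has length at least $\D(G)-1$, and every $V_j$ has length two, except for at most one of length three.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $gS$ were a product of two nonempty zero-sum sequences, then one of them would divide $S$.

\smallskip
2. Write $U=gS$ with $g\in G$. If $x\in G\setminus\langle\supp(U)\rangle$, then $xS$ is zero-sum free, and 1. gives an atom of length $\D(G)+1$, a contradiction.

\smallskip
3. If $0$ occurs in the product, then it is one of the $U_i$ and one of the $V_j$. Cancelling it gives $\ell-1\le\rho_{2k}(G)=k\D(G)$, which contradicts $\D(G)\ge 4$. Thus $|V_j|\ge 2$ for all $j$, and the claim follows from
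\[
(2k+1)\D(G)-1\ \le\ 2\ell\ \le\ \sum_{j=1}^{\ell}|V_j|=\sum_{i=1}^{2k+1}|U_i|\ \le\ (2k+1)\D(G)\,. \qedhere
\]
\end{proof}

\medskip
\section{Transfer Krull monoids over noncyclic groups} \label{3}
\medskip

Let $G$ be a finite abelian group and let $U=g_1\cdot\ldots\cdot g_\ell\in\mathcal A(G)$ with $\ell\ge 2$. Since terms may be repeated, we argue with sets of indices. We put $X=[1,\ell]$ and, for $I\subset X$,
\[
U_I=\prod_{i\in I}g_i \quad\text{and}\quad s(I)=\sum_{i\in I}g_i \,.
\]
In this notation, $U$ being an atom means that
\begin{equation} \label{eq:atom}
s(I)=0 \quad\text{if and only if}\quad I=\emptyset \ \text{ or } \ I=X \,.
\end{equation}
In particular, two distinct proper subsets of $X$ with the same sum are incomparable with respect to inclusion. This notation is kept up to and including Theorem \ref{3.4}.

\medskip
\begin{definition} \label{3.1}
For a set $I$ with $\emptyset\ne I\subsetneq X$, let
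\[
\Gamma(I)=\{s(J)\mid J\subset I \ \text{ or } \ I\subset J\subset X\}=\{0\}\cup\Sigma(U_I)\cup\Sigma(-U_{X\setminus I})\,.
\]
A \emph{chord} of $U$ is a pair $(I,Z)$, where $\emptyset\ne I\subsetneq X$ and $Z\in\mathcal F(G)$ is a nonempty sequence with $\Sigma(Z)\cap\Gamma(I)=\emptyset$.
\end{definition}

One may picture $U$ as a closed path in $G$. A chord then provides a third way from $0$ to $s(I)$, which meets neither of the two arcs of $U$ in an inner point, however the steps are ordered. For $|Z|=1$, the following lemma is the criterion mentioned in the Introduction.

\medskip
\begin{lemma} \label{3.2}
If $(I,Z)$ is a chord of $U$, then there are $V,W\in\mathcal A(G)$ such that $(-U)VW$ is a product of $|U|+|Z|+1$ atoms of length two. In particular, $\rho_3(G)\ge|U|+|Z|+1$.
\end{lemma}

\begin{proof}
We set $y=s(I)-\sigma(Z)$ and consider the zero-sum sequences
\[
V=U_I\,(-Z)(-y) \quad\text{and}\quad W=U_{X\setminus I}\,Z\,y \,.
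\]
By \eqref{eq:atom}, both $U_I$ and $U_{X\setminus I}$ are zero-sum free. Since $\Sigma(Z)$ does not meet $\{0\}\cup\Sigma(U_I)$, the sequence $U_I(-Z)$ is zero-sum free. Since $\Sigma(Z)$ does not meet $\{0\}\cup\Sigma(-U_{X\setminus I})$, so is $U_{X\setminus I}Z$. Hence $V$ and $W$ are atoms by Lemma \ref{2.2}.1. The terms of $U$ and of $Z$ are non-zero, and $y\ne 0$ because $s(I)\in\Gamma(I)$. Therefore
\[
(-U)VW=(-U)U\cdot(-Z)Z\cdot(-y)y
\]
is a product of $|U|+|Z|+1$ atoms of length two.
\end{proof}

We now study atoms without a chord. The only information that we extract from this hypothesis is what happens when two terms on opposite sides of a cut are exchanged.

\medskip
\begin{lemma} \label{3.3}
Suppose that $U$ has no chord. Let $I\subset X$, $a\in I$, and $b\in X\setminus I$. Then at least one of the following statements holds{\rm\,:}
\begin{enumerate}
\item[(i)] There is a set $P$ with $a\in P\subset I$ and $s(P)=g_b$.

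\item[(ii)] There is a set $Q$ with $b\in Q\subset X\setminus I$ and $s(Q)=g_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $I'=(I\setminus\{a\})\cup\{b\}$ is a nonempty proper subset of $X$. An element of $G\setminus\Gamma(I')$ would give a chord, whence $s(I)\in\Gamma(I')$. Thus there is a set $J\subset X$ which is comparable with $I'$ and satisfies $s(J)=s(I)$. We have $J\ne X$ because $s(I)\ne 0$, and $J\ne I$ because $I$ and $I'$ are incomparable. Hence $J$ and $I$ are incomparable.

If $J\subset I'$, then $J\not\subset I$ forces $b\in J$. The set $P=I\setminus J$ contains $a$, and
\[
s(P)=s(I)-s(J\setminus\{b\})=g_b \,.
\]
If $J\supset I'$, then $J\not\supset I$ forces $a\notin J$. The set $Q=J\setminus I$ contains $b$, and
\[
s(Q)=s(J)-s(I\setminus\{a\})=g_a \,. \qedhere
\]
\end{proof}

\medskip
\begin{theorem} \label{3.4}
Let $G$ be a finite abelian group and let $U\in\mathcal A(G)$ with $|U|\ge 2$ and $\langle\supp(U)\rangle=G$. Then the following statements are equivalent{\rm\,:}
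\begin{enumerate}
\item[(a)] $U$ has no chord.

\item[(b)] Either $U=g^{\ord(g)}$ for some $g\in G$, or $U=e_1e_2(e_1+e_2)$ for two distinct elements $e_1,e_2\in G$ of order two.
\end{enumerate}
\end{theorem}

\begin{proof}
(b) $\Rightarrow$ (a) Let $\emptyset\ne I\subsetneq X$. In the first case $\Gamma(I)=G$, because $I$ is comparable with subsets of every cardinality. In the second case one of $U_I$ and $-U_{X\setminus I}$ consists of a basis of $G\cong C_2\oplus C_2$, and again $\Gamma(I)=G$.

\smallskip
(a) $\Rightarrow$ (b) We may suppose that $|\supp(U)|\ge 2$. Let us call a pair $(R,b)$ a \emph{representation} if
\[
R\subset X,\quad |R|\ge 2,\quad b\in X\setminus R,\quad\text{and}\quad s(R)=g_b \,.
\]
We begin with two assertions on an arbitrary representation $(R,b)$.

\smallskip
\begin{enumerate}
\item[{\bf A1.}\,] For any two distinct $a,c\in R$ there is a partition $X\setminus(R\cup\{b\})=Y_a\uplus Y_c$, with possibly empty parts, such that
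\[
g_a=g_b+g_c+s(Y_a) \quad\text{and}\quad g_c=g_b+g_a+s(Y_c)\,.
\]
Furthermore, $g_a\ne g_c$.

\smallskip
\item[{\bf A2.}\,] Let $d\in X\setminus(R\cup\{b\})$. Then $g_d\ne g_b$, and there is at most one set $P\subset R$ with $s(P)=g_d$.
\end{enumerate}

\smallskip
\noindent
{\it Proof of} \,{\bf A1}.\, We apply Lemma \ref{3.3} to $I=R\setminus\{c\}$, $a$, and $b$. Statement (i) is impossible, since no proper subset of $R$ has the same sum as $R$. Thus there is a set $Q$ with $b\in Q\subset(X\setminus R)\cup\{c\}$ and $s(Q)=g_a$.

Assume that $c\notin Q$. Then $Q\setminus\{b\}$ and $R\setminus\{a\}$ are disjoint, and their union has sum $(g_a-g_b)+(g_b-g_a)=0$. It contains $c$ but not $b$, a contradiction to \eqref{eq:atom}.

Hence $Q=\{b,c\}\uplus Y_a$ with $Y_a\subset X\setminus(R\cup\{b\})$, which gives the first equation. Let $Y_c$ be the complement of $Y_a$ in $X\setminus(R\cup\{b\})$. The latter set has sum $-2g_b$, whence
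\[
s(Y_c)=-2g_b-(g_a-g_b-g_c)=g_c-g_b-g_a \,.
\]
Finally, $g_a-g_c=s(\{b\}\cup Y_a)\ne 0$ by \eqref{eq:atom}. \qed[Proof of {\bf A1}]

\smallskip
\noindent
{\it Proof of} \,{\bf A2}.\, We apply {\bf A1} to any two distinct $a,c\in R$. By symmetry we may suppose that $d\in Y_a$. The pair $(\{b,c\}\cup Y_a,\,a)$ is again a representation, and its first component contains $b$ and $d$. The last statement of {\bf A1}, applied to this representation, shows that $g_d\ne g_b$.

Now assume that there are distinct sets $P,P'\subset R$ with $s(P)=s(P')=g_d$. They are incomparable, so we can apply {\bf A1} to $(R,b)$ once more, this time with $a\in P\setminus P'$ and $c\in P'\setminus P$. After interchanging $(a,P)$ and $(c,P')$ if necessary, we have $d\in Y_a$. Since $c\notin P$, the three sets
\[
\{b,c\},\quad Y_a\setminus\{d\},\quad\text{and}\quad P\setminus\{a\}
\]
are pairwise disjoint. The first two together have sum $g_a-g_d$, and the third has sum $g_d-g_a$. So their union has sum zero. It contains $b$ but not $a$, a contradiction to \eqref{eq:atom}. \qed[Proof of {\bf A2}]

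\smallskip
Next we observe that representations exist. Choose $a,b\in X$ with $g_a\ne g_b$ and apply Lemma \ref{3.3} with $I=X\setminus\{b\}$. Statement (ii) would require $Q=\{b\}$ and is therefore false. Thus there is a set $P$ as in (i). Since $P\ne\{a\}$, the pair $(P,b)$ is a representation.

Let $(R,b)$ be a representation for which $|R|$ is maximal. We claim that $X=R\cup\{b\}$. Assume to the contrary that there is some $d\in X\setminus(R\cup\{b\})$. By {\bf A2}, at most one subset of $R$ has sum $g_d$, and $R$ itself does not. So there is an $a\in R$ which lies in no subset of $R$ with sum $g_d$; in particular, $g_a\ne g_d$. Lemma \ref{3.3}, applied to $R$, $a$, and $d$, now yields a set $Q$ with
\[
d\in Q\subset X\setminus R \quad\text{and}\quad s(Q)=g_a \,,
\]
and $|Q|\ge 2$ because $g_a\ne g_d$. The set $R'=(R\setminus\{a\})\uplus Q$ has sum $g_b$, and $|R'|>|R|$. If $b\in R'$, then $R'\setminus\{b\}$ has sum zero and contains $d$ but not $a$, a contradiction to \eqref{eq:atom}. Thus $(R',b)$ is a representation, contrary to the maximality of $|R|$. This proves the claim.

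Therefore all the sets $Y_a$ and $Y_c$ given by {\bf A1} for $(R,b)$ are empty. Fix $a\in R$. Then $g_c=g_a+g_b$ for every $c\in R\setminus\{a\}$. Since the terms with indices in $R$ are pairwise distinct by {\bf A1}, it follows that $|R|=2$, say $R=\{a,c\}$. The equations
\[
g_b=g_a+g_c,\quad g_a=g_b+g_c,\quad\text{and}\quad g_c=g_b+g_a
\]
imply that $2g_a=2g_c=0$. Thus $g_a$ and $g_c$ are distinct elements of order two, and $U=g_ag_c(g_a+g_c)$.
\end{proof}

\medskip
\begin{theorem} \label{3.5}
Let $H$ be a transfer Krull monoid over a finite abelian group $G$ with $|G|\ge 3$, and let $k\in\N$. Then $\rho_{2k+1}(H)=k\D(G)+1$ if and only if $G$ is cyclic or $G\cong C_2\oplus C_2$.
\end{theorem}

\begin{proof}
In view of \eqref{eq:transfer}, we work in $\mathcal B(G)$. For cyclic groups the equation is Lemma \ref{2.1}.2, and for $C_2\oplus C_2$ it follows from \eqref{eq:bounds} because $\D(C_2\oplus C_2)=3$.

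Let $G$ be any other group and let $U\in\mathcal A(G)$ with $|U|=\D(G)$. By Lemma \ref{2.2}.2, the support of $U$ generates $G$, so $U$ has neither of the two forms in Theorem \ref{3.4}.(b). Hence $U$ has a chord, and Lemma \ref{3.2} gives $\rho_3(G)\ge\D(G)+2$. By Lemma \ref{2.1}.1, we obtain $\rho_{2k+1}(G)\ge k\D(G)+2$.
\end{proof}

Since $\mathcal B(C_3)$ and $\mathcal B(C_2\oplus C_2)$ have the same sets of lengths (\cite[Theorem 7.3.2]{Ge-HK06}), the hypothesis $\D(G)\ge 4$ in the following corollary cannot be dropped.

\medskip
\begin{corollary} \label{3.6}
Let $H$ be a transfer Krull monoid over a finite abelian group $G$ with $\D(G)\ge 4$, and set $n=\rho_2(H)$. Then the following statements are equivalent{\rm\,:}
\begin{enumerate}
\item[(a)] $G$ is cyclic (necessarily of order $n$).

\item[(b)] $\rho_3(H)=\rho_2(H)+1$.

\item[(c)] $\rho_{2k+1}(H)=\rho_{2k}(H)+1$ for some $k\in\N$.

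\item[(d)] No product of three atoms of $H$ is a product of $n+2$ atoms.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{2.1}.1, we have $n=\D(G)$ and $\rho_{2k}(H)=kn$. So (a), (b), and (c) are equivalent by Theorem \ref{3.5}. By Lemma \ref{2.1}.3, $\lambda_{n+2}(H)$ equals $4$ if (b) holds and equals $3$ otherwise. Thus (b) is equivalent to (d).
\end{proof}

\medskip
\section{Groups with a large cyclic subgroup} \label{4}
\medskip

In this section we estimate the difference $\rho_{2k+1}(G)-k\D(G)$ from both sides, again without knowing $\D(G)$. We write a noncyclic finite abelian group in the form
\begin{equation} \label{eq:G}
G=G'\oplus C_n\,, \quad\text{where $m=\exp(G')\ge 2$ divides $n$, \ and we set}\quad M=4m^2|G'|\,.
\end{equation}
The subgroup $K=mG$ is cyclic of order $n/m$ and has index $m|G'|$. We pass from $G$ to $K$ by collecting terms into short subsequences with sum in $K$. This is the inductive method of zero-sum theory (\cite[Section 5.7]{Ge-HK06}). We need two classical results.

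\medskip
\begin{lemma} \label{4.1}~
\begin{enumerate}
\item For every $d\in\N$ there is a constant $c_d\in\N$ such that, for every $q\in\N$, each sequence over $C_q^d$ of length at least $c_dq$ has a zero-sum subsequence of length $q$.

\item If $S_1\cdot\ldots\cdot S_t\in\mathcal F(G)$ is zero-sum free, then $\sum_{i=1}^t|\Sigma(S_i)\cap K|\le|K|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is the theorem of Alon and Dubiner \cite{Al-Du95}.

\smallskip
2. By a theorem of Scherk \cite{Sc55}, we have $|B+B'|\ge|B|+|B'|-1$ for all subsets $B,B'\subset G$ with $B\cap(-B')=\{0\}$. Put $B_i=\{0\}\cup(\Sigma(S_i)\cap K)$. Since $S_1\cdot\ldots\cdot S_t$ is zero-sum free, the theorem applies to $B_1+\ldots+B_{i-1}$ and $B_i$ for every $i\in[2,t]$. Hence $|K|\ge|B_1+\ldots+B_t|\ge 1+\sum_{i=1}^t(|B_i|-1)$.
\end{proof}

The next lemma describes long atoms up to boundedly many terms. For groups of the form $C_2^{r-1}\oplus C_{2k}$, long atoms were studied in much greater detail by Chen and Savchev \cite{Ch-Sa14}.

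\medskip
\begin{lemma} \label{4.2}
Let $G$ be as in \eqref{eq:G}.
\begin{enumerate}
\item Every $U\in\mathcal A(G)$ with $|U|\ge n$ has the form $U=x_1^m\cdot\ldots\cdot x_t^mE$, where $t\ge 0$, $x_1,\ldots,x_t\in G$ satisfy $mx_1=\ldots=mx_t$, and $E\in\mathcal F(G)$ satisfies $1\le|E|\le M-2$.

\item If $n\ge 2M$, then there is an atom $g^vE\in\mathcal A(G)$ of length $\D(G)$ with $\ord(g)=n$, $v\in\N$, and $1\le|E|\le M-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $S$ be the zero-sum free sequence obtained by deleting one term of $U$. We remove from $S$, one after the other, subsequences of the following three types. We first remove subsequences of type I as long as possible, then those of type II, and then those of type III.
\begin{itemize}
\item[I.] $m+1$ terms which lie in one coset of $K$ and are not all equal.

\item[II.] $x^my^m$, where $mx\ne my$.

\item[III.] $x^m$.
\end{itemize}
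Let $t_1$, $t_2$, and $t$ be the numbers of subsequences removed in the three steps. Those of type III all have the same sum, because two with different sums would form a subsequence of type II. What remains of $S$ has at most $m$ terms in each coset of $K$, and hence at most $m^2|G'|=M/4$ terms in all. Thus
\begin{equation} \label{eq:count1}
(m+1)t_1+2mt_2+mt\ \ge\ n-1-M/4\,.
\end{equation}

Any $m$ terms from one coset of $K$ have their sum in $K$. So a subsequence $T$ of type I satisfies $|\Sigma(T)\cap K|\ge 2$, as we see by omitting either of two distinct terms. A subsequence of type II has the three distinct subsums $mx$, $my$, $mx+my$ in $K$, and one of type III has the subsum $mx\in K$. By Lemma \ref{4.1}.2,
\begin{equation} \label{eq:count2}
m(2t_1+3t_2+t)\ \le\ n-m\,.
\end{equation}
Subtracting \eqref{eq:count1} from \eqref{eq:count2} and using $m\ge 2$, we get $(m-1)t_1+mt_2\le M/4-1$. Let $E$ consist of all terms of $U$ outside the subsequences of type III. Since $m+1\le 3(m-1)$, we obtain
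\[
1\ \le\ |E|\ \le\ 1+(m+1)t_1+2mt_2+M/4\ \le\ 1+3(M/4-1)+M/4=M-2\,.
\]

\smallskip
2. We write an atom $U$ of length $\D(G)$ as in 1. Then $mt>n-M\ge n/2$, and we set $g=x_1$. For $i=2,\ldots,t$ in turn, we replace $x_i^m$ by $g^m$. This changes neither the sum nor the length, and each step leads from an atom to an atom. Indeed, the new sequence is divisible by $g^{2m}$. If it were a product of two nonempty zero-sum sequences, then one of them would be divisible by $g^m$, and changing this $g^m$ back to $x_i^m$ would decompose the previous sequence.

We end with the atom $g^{mt}E$. As $E$ is nonempty, $g^{mt}$ is zero-sum free. So $\ord(g)>n/2$, and thus $\ord(g)=n$.
\end{proof}

\medskip
\begin{theorem} \label{4.3}
Let $H$ be a transfer Krull monoid over a group $G$ as in \eqref{eq:G}, let $r$ be the rank of $G$, and let $k\in\N$.
\begin{enumerate}
\item $\rho_{2k+1}(H)\le kn+(c_{2kr}+k+1)\,m$, where $c_{2kr}$ is the constant from Lemma \ref{4.1}.1.

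\smallskip
\item If $n\ge 2^{5m^2|G'|}$, then $\rho_{2k+1}(H)\ge k\D(G)+\D(G')$.

\smallskip
\item If $\rho_{2k+1}(H)=k\D(G)+\lfloor\D(G)/2\rfloor$, then $k\ge n/(24m^2|G'|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again \eqref{eq:transfer} allows us to work in $\mathcal B(G)$.

\smallskip
1. Let $U_1\cdot\ldots\cdot U_{2k+1}=V_1\cdot\ldots\cdot V_\ell$ with all $U_i,V_j\in\mathcal A(G)$. There are sequences $T_{i,j}\in\mathcal F(G)$ with $U_i=\prod_jT_{i,j}$ and $V_j=\prod_iT_{i,j}$. The elements
\[
w_j=\big(\sigma(T_{1,j})+K,\ldots,\sigma(T_{2k,j})+K\big)\in(G/K)^{2k}\,,\qquad j\in[1,\ell]\,,
\]
have sum zero, and $(G/K)^{2k}$ embeds in $C_m^{2kr}$. By Lemma \ref{4.1}.1, we can remove zero-sum subsequences of length $m$ from $w_1\cdot\ldots\cdot w_\ell$ until fewer than $c_{2kr}m$ terms are left. These also have sum zero. Thus $[1,\ell]$ has a partition into nonempty sets $J_1,\ldots,J_b$ with
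\[
\sum_{j\in J_\nu}w_j=0 \ \text{ for all } \nu\in[1,b] \qquad\text{and}\qquad \ell\le(b+c_{2kr})\,m\,.
\]

We put $S_{i,\nu}=\prod_{j\in J_\nu}T_{i,j}$. Then $\sigma(S_{i,\nu})\in K$ for $i\in[1,2k]$. This also holds for $i=2k+1$, because $\prod_iS_{i,\nu}=\prod_{j\in J_\nu}V_j$ has sum zero. Now we define sequences over $K$ by
\[
U_i'=\prod_{\nu\,:\,|S_{i,\nu}|>0}\sigma(S_{i,\nu}) \quad\text{and}\quad V_\nu'=\prod_{i\,:\,|S_{i,\nu}|>0}\sigma(S_{i,\nu})\,.
\]
Each $U_i'$ is an atom, since a proper nonempty zero-sum subsequence of $U_i'$ would lift to one of $U_i$. Each $V_\nu'$ is a nonempty zero-sum sequence, and $U_1'\cdot\ldots\cdot U_{2k+1}'=V_1'\cdot\ldots\cdot V_b'$. Hence $b\le\rho_{2k+1}(K)$. This number equals $k|K|+1$ if $|K|\ge 3$, by Lemma \ref{2.1}.2. It equals $2k+1$ if $|K|\le 2$, since $\mathcal B(K)$ is then free. In both cases $b\le kn/m+k+1$, and the assertion follows.

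\smallskip
2. Since $n\ge 2M$, there is an atom $U=g^vE$ as in Lemma \ref{4.2}.2. Let $I$ be the set of indices of the factor $g^v$. Then
\[
\Gamma(I)\subset\langle g\rangle\cup F\,,\quad\text{where}\quad F=vg+\Sigma(E) \quad\text{and}\quad |F|\le 2^M\,.
\]
As $\ord(g)=\exp(G)$, the subgroup $\langle g\rangle$ is a direct summand, and $G/\langle g\rangle\cong G'$. So there is a zero-sum free sequence $h_1\cdot\ldots\cdot h_d$ over $G/\langle g\rangle$ with $d=\D(G')-1\in[1,|G'|-1]$.

We choose representatives $z_1,\ldots,z_d\in G$ of $h_1,\ldots,h_d$ one after the other, in such a way that $\Sigma(z_1\cdot\ldots\cdot z_j)\cap F=\emptyset$ for all $j$. In each step this excludes at most $2^d|F|\le 2^{d+M}<n$ of the $n$ representatives, so the choice is possible. The sequence $Z=z_1\cdot\ldots\cdot z_d$ also satisfies $\Sigma(Z)\cap\langle g\rangle=\emptyset$, whence $(I,Z)$ is a chord of $U$. Lemma \ref{3.2} gives $\rho_3(G)\ge\D(G)+\D(G')$, and Lemma \ref{2.1}.1 extends this to all $k$.

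\smallskip
3. We have to show that $n\le 6kM$, so we may suppose that $n>6M$. Let
\[
B=U_1\cdot\ldots\cdot U_{2k+1}=V_1\cdot\ldots\cdot V_\ell
\]
be as in Lemma \ref{2.2}.3. For every $i$ we have $|U_i|\ge\D(G)-1\ge n$, and we write
\[
U_i=x_{i,1}^m\cdot\ldots\cdot x_{i,t_i}^mE_i
\]
as in Lemma \ref{4.2}.1. Then $mt_i>n-M>5M$, so $t_i\ge 2$. Let $u_i$ be the common value of the $mx_{i,j}$. Since $2u_i$ is the sum of a proper nonempty subsequence of $U_i$, we have $u_i\ne-u_i$. The number of indices $i$ is odd, and so there is a $u\in K$ with $u\ne-u$ which occurs among $u_1,\ldots,u_{2k+1}$ more often than $-u$ does.

Define $f\colon G\to\{-1,0,1\}$ by $f(x)=1$ if $mx=u$, by $f(x)=-1$ if $mx=-u$, and by $f(x)=0$ otherwise, and extend $f$ additively to $\mathcal F(G)$. Since $f(-x)=-f(x)$, the function $f$ vanishes on atoms of length two. Hence $f(B)\le 3$ by Lemma \ref{2.2}.3.

On the other hand, put $\varepsilon_i=f(x_{i,1})$. Then $\sum_i\varepsilon_i\ge 1$ by the choice of $u$. Since $\D(G)-1-|E_i|\le mt_i\le\D(G)$, we have
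\[
f(U_i)=\varepsilon_imt_i+f(E_i)\ \ge\ \varepsilon_i\D(G)-1-2|E_i|\ \ge\ \varepsilon_i\D(G)-(2M-3)\,.
\]
Summing over $i$ gives $3\ge\D(G)-(2k+1)(2M-3)$. Therefore $n\le\D(G)\le 2M(2k+1)\le 6kM$.
\end{proof}

For two classes of groups we obtain the order of magnitude of the difference and an asymptotic formula, respectively.

\medskip
\begin{corollary} \label{4.4}
Let $G$ be as in \eqref{eq:G}, let $r$ be its rank, and let $k\in\N$.
\begin{enumerate}
\item If $r=2$, then $m-1\le\rho_{2k+1}(G)-k\D(G)\le(c_{4k}+k+1)\,m$.

\item If $G$ is a $p$-group, then, with implied constants depending only on $k$ and $r$,
\[
\frac{\rho_{2k+1}(G)}{\D(G)}=
\begin{cases}
k+O(1/p) & \text{if } m<n\,,\\
k+\frac12+O(1/p) & \text{if } m=n\,.
\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{proof}
1. The upper bound follows from Theorem \ref{4.3}.1 because $n\le\D(G)$. For $m=2$ the lower bound is \eqref{eq:bounds}. Let $m\ge 3$, and let $(e_1,e_2)$ be a basis of $G$ with $\ord(e_1)=m$ and $\ord(e_2)=n$. The atom $U=e_1^{m-1}e_2^{n-1}(e_1+e_2)$ has length $\D(G)$. If $I$ is the set of indices of $e_2^{n-1}$, then
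\[
\Gamma(I)\subset\langle e_2\rangle\cup\langle e_1\rangle\cup\big(-e_2+\langle e_1\rangle\big)\,.
\]
Thus $\big(I,(e_1+e_2)^{m-2}\big)$ is a chord, and Lemmas \ref{3.2} and \ref{2.1}.1 give the lower bound.

\smallskip
2. If $m<n$, then $m\le n/p\le\D(G)/p$, and we combine Theorem \ref{4.3}.1 with \eqref{eq:bounds}. Suppose that $m=n$. Let $s\ge 2$ be the number of invariant factors of $G$ equal to $n$, and let $G_0\cong C_n^s$ be a subgroup of $G$. Since $\D=\D^*$ for $p$-groups, we have $\D(G)-\D(G_0)\le rn/p\le r\D(G)/p$. By Lemma \ref{2.1}.4,
\[
\rho_{2k+1}(G)\ \ge\ \rho_{2k+1}(G_0)\ \ge\ \big(k+\tfrac12\big)\D(G_0)-\tfrac12\,.
\]
Together with $p\le\D(G)$ and \eqref{eq:bounds}, this yields the formula.
\end{proof}

\medskip
\begin{remarks} \label{4.5}~

1. The bound $\rho_{2k+1}(G)\ge k\D(G)+2$ from Theorem \ref{3.5} is an equality for $C_2^3$, $C_2^4$, $C_3^2$, and $C_2\oplus C_4$, by \eqref{eq:bounds}. Moreover, Theorem \ref{4.3}.1, applied to the groups $C_2\oplus C_n$, shows that the summand $2$ cannot be replaced by any function tending to infinity with $|G|$.

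\smallskip
2. A second conjecture in \cite{Ge-Gr-Yu15} predicts that every noncyclic group attains the upper bound in \eqref{eq:bounds} for all $k$ beyond some threshold $k^*$. We make no claim on the existence of $k^*$, but Theorem \ref{4.3}.3 bounds it from below whenever it exists. For $C_2\oplus C_n$ with even $n\ge 6$, one may take $k^*=n-1$ by \cite[Corollary 5.3]{Ge-Gr-Yu15}, while Theorem \ref{4.3}.3 gives $k^*\ge n/192$. So for these groups the least threshold has order of magnitude $n$.

\smallskip
3. By Theorem \ref{4.3}.1, the difference $\rho_3(G)-\D(G)$ is bounded on every family of groups on which $|G|/\exp(G)$ is bounded. Theorem \ref{4.3}.2 and Corollary \ref{4.4}.1 suggest that the converse holds as well, but we have not proved this.
\end{remarks}

\end{document}
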